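\documentclass[prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\title{Hidden Symmetry and Exact Structure of the Chiral Mixed Phase\\
in the Site-Random $3d$ Heisenberg Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At equal concentrations, the nearest neighbor site-random Heisenberg model has an exact
symmetry of order eight which mixes ferromagnetic and antiferromagnetic order. We use it to
prove sharp lower bounds on the chirality at every size and temperature. Any self-averaging
phase with uniform or staggered order at this concentration is mixed and chiral. Its two
order parameters are orthogonal, and the smaller is exactly $\sqrt2-1$ times the larger. At
the transition they cannot decouple unless they are Gaussian, which rules out a decoupled
Heisenberg tetracritical point.
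\end{abstract}

\maketitle

An alloy of a ferromagnet and an antiferromagnet can support both kinds of order at once.
One would like to know when such a mixed phase must appear, how its two order parameters are
related, and what happens where their transition lines meet\cite{aharony03}. For two
three-component order parameters which can be rotated separately, the stable renormalization
group fixed point is the decoupled one, at which two Heisenberg transitions cross without
affecting each other\cite{calabrese03}. Quenched disorder introduces further couplings, and
the situation in random alloys is much less clear\cite{aharony75,fishman}.

The simplest lattice realization is the site-random Heisenberg model, which has been
simulated by several groups\cite{nielsen96,matsu96,bekhechi04,beath07}. Matsubara
{\it et al.}\cite{matsu96} found a mixed phase and a phase diagram with a decoupled
tetracritical point at equal concentrations. Bekhechi and Southern\cite{bekhechi04} measured
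the spin stiffness on lattices of side up to $16$. They found that the mixed phase carries a
vector chirality, and that at equal concentrations it is entered through a single transition
with $\nu=0.96(5)$. They concluded that the multicritical point is not decoupled, and
suggested a connection with Heisenberg spin glasses. Both sides of this disagreement rest on
numerical data. The exact information available has been the reflection symmetry of the
phase diagram about equal concentrations\cite{matsu96}; see also Ozeki and
Nonomura\cite{ozeki95} for a rigorous symmetry of the Ising version.

Here we treat the same model analytically. Unit vectors $\vec S_i$ occupy the $N=L^3$ sites
of a periodic simple cubic lattice with $L$ even. Each site independently holds an $A$ ion
($\varepsilon_i=1$) with probability $p$, and otherwise a $B$ ion ($\varepsilon_i=-1$). The
energy is
\begin{gather}
H=-\sum_{\langle ij\rangle}J(\varepsilon_i,\varepsilon_j)\,\vec S_i\cdot\vec S_j,\nonumber\\
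J(\varepsilon,\varepsilon')=\frac J2\,(1+\varepsilon+\varepsilon'-\varepsilon\varepsilon'),
\label{H}
\end{gather}
with $J>0$, so that only $B$--$B$ bonds are antiferromagnetic. We write $\E$ for the thermal
average followed by the quenched average, and $\Prob$ for the corresponding probability.
Unless stated otherwise, $p=1/2$.

We show that the known symmetry $p\leftrightarrow1-p$ has a square root, which we have not
found in the literature on this model. It implies that magnetic order forces chiral order
unless several phases coexist [Eqs.~(\ref{moment}), (\ref{bell}) and (\ref{rigid})]. It
fixes all the canting angles of the mixed phase, independently of temperature
[Eq.~(\ref{ratio})]. It also gives a sum rule at the transition [Eq.~(\ref{sumrule})] which
settles the question of decoupling in favor of Ref.~\onlinecite{bekhechi04}. We do not prove
that the cubic lattice model orders at low temperature. For that fact the evidence remains
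numerical.

Let $\alpha$ and $\beta$ be the even and odd sublattices. We resolve the order by sublattice
and by species through the vectors
\begin{align}
\vec M_0&=\frac1N\sum_{i\in\alpha}\vec S_i, &
\vec M_1&=\frac1N\sum_{j\in\beta}\vec S_j,\nonumber\\
\vec M_2&=\frac1N\sum_{i\in\alpha}\varepsilon_i\vec S_i, &
\vec M_3&=-\frac1N\sum_{j\in\beta}\varepsilon_j\vec S_j,
\label{M}
\end{align}
extended to all integers $k$ by $\vec M_{k+4}=-\vec M_k$. The uniform and staggered
magnetizations are $\vec m=\vec M_0+\vec M_1$ and $\vec m_s=\vec M_0-\vec M_1$. The
chirality and the excess of uniform over staggered order are
\begin{align}
\vec\kappa&=\vec m_s\times\vec m=2\,\vec M_0\times\vec M_1,\nonumber\\
D&=m^2-m_s^2=4\,\vec M_0\cdot\vec M_1 .
\label{kD}
\end{align}
The lengths and relative angles of the four vectors are contained in the $4\times4$ matrix
$G_{kl}=\vec M_k\cdot\vec M_l$, $0\le k,l\le3$. We shall compare it with
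\begin{equation}
\Pi^+_{kl}=\frac12\cos\frac{(k-l)\pi}4,\qquad
\Pi^-_{kl}=\frac12\cos\frac{3(k-l)\pi}4 ,
\end{equation}
which are complementary orthogonal projections of rank two. Matrix norms are operator norms.

\medskip
{\it Hidden Symmetry}

The couplings obey
\begin{equation}
J(-\varepsilon,\varepsilon')=\varepsilon'J(\varepsilon,\varepsilon'),
\label{key}
\end{equation}
because $J(\varepsilon,1)=J$ and $J(\varepsilon,-1)=\varepsilon J$. An exchange of $A$ and
$B$ ions on {\it one} sublattice can therefore be undone by reversing spins on the other, as
in the Mattis model\cite{mattis76}. Define
\begin{equation}
R:\quad\varepsilon_i\to-\varepsilon_i\ \ (i\in\alpha),\qquad
\vec S_j\to\varepsilon_j\vec S_j\ \ (j\in\beta),
\end{equation}
with all other variables unchanged. By Eq.~(\ref{key}), $R$ preserves each term of $H$. Spin
reversals preserve the uniform measure on the sphere, so two samples related by $R$ have the
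same partition function $Z(\varepsilon)$. Hence $R$ preserves the joint density
$2^{-N}e^{-H/T}/Z(\varepsilon)$ of ions and spins. So does the inversion $\tau$ of the
lattice about the midpoint of a bond, which exchanges $\alpha$ and $\beta$.

Substitution in Eq.~(\ref{M}) gives $\vec M_k\circ R=\vec M_{-k}$ and
$\vec M_k\circ\tau=\vec M_{1-k}$. Taking $\Theta=R\circ\tau$, we conclude that {\it for every
$L$ and $T$ the joint distribution of the $\vec M_k$ is invariant under}
\begin{equation}
\Theta:\quad\vec M_k\to\vec M_{k+1}.
\label{shift}
\end{equation}
The square $\Theta^2$ exchanges $A$ and $B$ everywhere and is the known symmetry, while
$\Theta^4$ reverses all spins. Thus $R$ and $\tau$ generate a dihedral group of order $16$.
The argument also applies to the body centered cubic lattice, and it allows dilution by
independent random vacancies.

The signs $(+,+,+,-)$ of the four couplings are those of the Clauser--Horne--Shimony--Holt
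inequality\cite{chsh69}. The dihedral group, the threshold $3/4$ and the $45^\circ$ vectors
of Tsirelson\cite{tsirelson80} are familiar in that setting. They appear below as properties
of a classical alloy.

Consider first the two-point functions. Define $\vec M_k({\bf q})$ by inserting
$e^{i{\bf q}\cdot{\bf r}}$ in the sums (\ref{M}), and let
$\Gamma_{kl}={\rm Re}\,\E[\vec M_k({\bf q})\cdot\vec M_l({\bf q})^*]$. The action of $R$ is
as before. The action of $\tau$ now includes complex conjugation and a phase common to all
$k$, and neither affects $\Gamma$. Therefore $\Gamma_{k+1,l+1}=\Gamma_{kl}=\Gamma_{lk}$. In
particular $\Gamma_{02}=\Gamma_{24}=-\Gamma_{02}$ vanishes, and
$\Gamma_{03}=\Gamma_{14}=-\Gamma_{01}$. These relations say that
\begin{equation}
\Gamma=X_+\Pi^++X_-\Pi^-,\qquad X_\pm=\Gamma_{00}\pm\sqrt2\,\Gamma_{01}.
\label{Gamma}
\end{equation}
Since $\Gamma$ is positive semidefinite, $X_\pm\ge0$, that is,
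$|\Gamma_{01}|\le\Gamma_{00}/\sqrt2$. The spin structure factor is
$C({\bf q})=2N(\Gamma_{00}+\Gamma_{01})$. With ${\bf Q}=(\pi,\pi,\pi)$ we also have
$C({\bf q}+{\bf Q})=2N(\Gamma_{00}-\Gamma_{01})$. It follows that
\begin{equation}
(\sqrt2-1)^2\,C({\bf q})\le C({\bf q}+{\bf Q})\le(\sqrt2+1)^2\,C({\bf q})
\label{sf}
\end{equation}
for all ${\bf q}$, $L$ and $T$.

At ${\bf q}=0$ this shows that neither kind of long range order can occur without the other.
The uniform and staggered susceptibilities diverge at the same temperature and with the same
exponent. The coincidence $T_c=T_N=0.770(3)J$ found in Ref.~\onlinecite{bekhechi04} is thus
exact. Equation~(\ref{sf}) says nothing yet about the relative direction of $\vec m$ and
$\vec m_s$.

\medskip
{\it Mean Field Limit}

We begin the study of the ordered state with a case in which its existence can be proved.
This case will also show that the bounds for the cubic lattice cannot be improved by symmetry
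alone. Infinite range site-random models go back to Luttinger\cite{luttinger76}.

Place the Hamiltonian (\ref{H}) on a bipartite graph with $N$ sites and coordination number
$z$. Let $\lambda$ be the second largest singular value of the adjacency matrix between
$\alpha$ and $\beta$. Fix $K=zJ/(\sqrt2\,T)>3$, and let $x$ be the positive solution of
$x=\coth Kx-1/(Kx)$. {\it For each $\eta>0$ there is a $c>0$ such that, along any sequence
of graphs with $N\to\infty$ and $\lambda/z\le c$,}
\begin{equation}
\Prob\left(\|G-\tfrac14x^2\,\Pi^+\|>\eta\right)\to0 .
\label{mf}
\end{equation}

To prove this, let $\vec a_\pm$ and $\vec b_\pm$ be the mean spins of the ions with
$\varepsilon=\pm1$ on $\alpha$ and on $\beta$. With probability tending to one, each of these
four classes has $N/4+o(N)$ members. The adjacency matrix is the constant matrix with entries
$2z/N$ plus a remainder of norm $\lambda$. Each of the four terms in Eq.~(\ref{H}) is a
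bilinear form in two vectors of squared norm $N/2$, so the remainder changes $H$ by at most
$\lambda JN$. Hence
\begin{equation}
\left|\frac{H}{NT}+\frac{K{\cal B}}{4\sqrt2}\right|\le\sqrt2\,K\frac\lambda z+o(1),
\label{err}
\end{equation}
where ${\cal B}=\vec a_+\cdot(\vec b_++\vec b_-)+\vec a_-\cdot(\vec b_+-\vec b_-)$.

By Cram\'er's theorem\cite{dembo}, the mean $\vec y$ of independent uniform unit vectors has
the large deviation rate $I(y)=\sup_h[hy-\ln(\sinh h/h)]$, where $y=|\vec y|$. Apart from the
error (\ref{err}), the four means therefore have the exponential weight $e^{N\Phi/4}$, with
$\Phi=K{\cal B}/\sqrt2-\sum I(y)$. Completing the squares gives
\begin{align}
\Phi={}&\sum_{\vec y=\vec a_\pm,\vec b_\pm}\left[\frac K2y^2-I(y)\right]\nonumber\\
&-\frac K2\sum_\pm\Big|\vec a_\pm-\frac{\vec b_+\pm\vec b_-}{\sqrt2}\Big|^2 .
\end{align}
The bracket is the Curie--Weiss function, whose only maximum on $[0,1]$ is at $y=x$. Thus
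$\Phi$ is maximal exactly when all four lengths equal $x$ and
$\vec a_\pm=(\vec b_+\pm\vec b_-)/\sqrt2$. These conditions can be met, and they force
$\vec b_+\perp\vec b_-$. The vectors $\vec M_0,\dots,\vec M_3$ then lie in a plane at
successive angles of $45^\circ$ and have squared length $x^2/8$, so $G=x^2\Pi^+/4$.

The function $\Phi$ is upper semicontinuous on a compact set. Outside any neighborhood of its
maximizers it therefore lies below its maximum by some $\Delta>0$. By Varadhan's
lemma\cite{dembo} and Eq.~(\ref{err}), that region has Gibbs probability at most
$\exp\{-N[\Delta/4-2\sqrt2K\lambda/z-o(1)]\}$. This proves Eq.~(\ref{mf}).

For every $z\ge3$ there are arbitrarily large bipartite graphs\cite{mss15} with
$\lambda\le2\sqrt{z-1}$. On these graphs the model has a chiral mixed phase at large finite
$z$. On complete bipartite graphs $\lambda=0$, and $G$ converges to $x^2\Pi^+/4$.

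\medskip
{\it Mixed Phase on the Cubic Lattice}

We now return to three dimensions. {\it For every $L$, $T$ and $t>0$,}
\begin{align}
4\,\E\,\kappa^2&\ge(\E D)^2-{\rm Var}\,D,\label{moment}\\
2\,\E\,|\vec\kappa|&\ge t\,\big[4\,\Prob(D\ge t)-3\big].\label{bell}
\end{align}
The variance includes both thermal and sample fluctuations. The right hand sides involve only
the lengths of $\vec m$ and $\vec m_s$, yet they bound the vector product from below.

Let $\vec\kappa_k=2\vec M_k\times\vec M_{k+1}$ and $D_k=4\vec M_k\cdot\vec M_{k+1}$. By
Eq.~(\ref{shift}) these have the distributions of $\vec\kappa$ and $D$. Lagrange's identity
for the scalar product of two vector products, together with $\vec M_4=-\vec M_0$, gives
\begin{align}
4\,\vec\kappa_0\cdot\vec\kappa_2&=16\,G_{02}G_{13}+D_1D_3,\nonumber\\
4\,\vec\kappa_1\cdot\vec\kappa_3&=-16\,G_{02}G_{13}+D_0D_2 .
\end{align}
We add these equations, average, and use Eq.~(\ref{shift}) to obtain
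\begin{equation}
4\,\E[\vec\kappa_0\cdot\vec\kappa_2]=\E[D_0D_2].
\end{equation}
By the Schwarz inequality the left side is at most $4\E\kappa^2$. The right side equals
$(\E D)^2+{\rm Cov}(D_0,D_2)$, and the covariance is at least $-{\rm Var}\,D$. This proves
Eq.~(\ref{moment}).

For Eq.~(\ref{bell}) we chain the four angles, as is done for Bell
inequalities\cite{braunstein90}. The event that $D_0,\dots,D_3$ are all at least $t$ has
probability at least $1-4\Prob(D<t)=4\Prob(D\ge t)-3$. On this event the angle $\gamma_k$
between $\vec M_k$ and $\vec M_{k+1}$ lies in $[0,\pi/2)$, and
$2|\vec\kappa_k|=D_k\tan\gamma_k$. The four steps lead from $\vec M_0$ to $-\vec M_0$, so
$\sum_k\gamma_k\ge\pi$ by the triangle inequality on the sphere. The tangent is increasing
and convex, and therefore
\begin{equation}
\frac14\sum_{k=0}^3 2|\vec\kappa_k|\ge t\tan\Big(\frac14\sum_{k=0}^3\gamma_k\Big)\ge t .
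\end{equation}
Averaging proves Eq.~(\ref{bell}). The same proof applied to $(-1)^k\vec M_k$ allows $D$ to
be replaced by $-D$.

Both bounds are equalities when $G$ is a fixed positive multiple of $\Pi^+$, with $t=D$. They
are also sharp at the other extreme. Choose with equal probabilities among the shifts of a
collinear pattern $(\vec M_0,\dots,\vec M_3)$, so that $\vec\kappa=0$. The pattern
$(\vec v,\vec v,\vec v,0)$ gives ${\rm Var}\,D=(\E D)^2$, and the pattern
$(\vec v,\vec v,\vec v,\vec v)$ gives $\Prob(D>0)=3/4$.

Thus there is chiral long range order whenever $m^2$ exceeds $m_s^2$ by a fixed amount with a
limiting probability above $3/4$. No assumption about the number of phases, or about spin
glass order in the remaining degrees of freedom, is needed for this conclusion.

When there is a single phase, its structure is determined completely. Let
\begin{equation}
\delta^2=\E\,\|G-\E G\|^2 .
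\end{equation}
We call the order self-averaging if $\delta\to0$ as $L\to\infty$. Since $G$ is invariant
under spin rotations, this is compatible with the breaking of rotational symmetry. {\it For
every $L$ and $T$ there are a sign and a number $g\ge\E(m^2+m_s^2)/4$ such that}
\begin{equation}
\big(\E\,\|G-g\,\Pi^\pm\|^2\big)^{1/2}\le2\delta .
\label{rigid}
\end{equation}

Indeed, Eq.~(\ref{Gamma}) at ${\bf q}=0$ reads $\E G=X_+\Pi^++X_-\Pi^-$, with
$X_++X_-=\E(m^2+m_s^2)/2$. Four vectors in a three dimensional spin space are linearly
dependent, so in each configuration $G$ has a unit null vector $v$. Hence
\begin{equation}
\min(X_+,X_-)\le v^T(\E G-G)\,v\le\|G-\E G\| .
\end{equation}
This gives $\min(X_+,X_-)\le\delta$. Let $g$ be the larger of $X_\pm$, and take the
corresponding sign. Then $\|\E G-g\Pi^\pm\|\le\delta$, and Eq.~(\ref{rigid}) follows from the
triangle inequality.

For $G=g\Pi^\pm$ we have $m^2=g(1\pm1/\sqrt2)$ and $m_s^2=g(1\mp1/\sqrt2)$, while
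$\vec m\cdot\vec m_s=G_{00}-G_{11}=0$. Consequently {\it any self-averaging phase at $p=1/2$
with uniform or staggered order is mixed and chiral, and satisfies}
\begin{equation}
\vec m\cdot\vec m_s=0,\qquad\frac{m_s}{m}=\frac{|\vec\kappa|}{m^2}=\sqrt2\mp1 .
\label{ratio}
\end{equation}
The upper sign applies when $m>m_s$, as it does in Eq.~(\ref{mf}). Symmetry alone cannot
select the sign, because the model with $J<0$ has the same symmetry with $\vec m$ and
$\vec m_s$ interchanged.

The moments of the four classes of ions are $(\vec M_0\pm\vec M_2)/2$ and
$(\vec M_1\mp\vec M_3)/2$. They are coplanar and equal in length. For $G=g\Pi^+$, the $A$
moments on the two sublattices make angles of $\pm22.5^\circ$ with $\vec m$, and the $B$
moments make angles of $\mp67.5^\circ$. Fluctuations reduce the amplitude $g$ but leave these
mean field angles unchanged. Equation~(\ref{ratio}) accounts for the orthogonality seen in
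the simulations, and the ratio is a prediction with no adjustable parameter.

Collinear order at $p=1/2$ would require at least four coexisting phases. To see this, note
that $\Theta^4$ acts trivially on $G$. A matrix $G$ with fewer than four distinct shifts is
therefore fixed by $\Theta^2$. This means that $M_k^2=M_{k+2}^2$ and
$\vec M_k\cdot\vec M_{k+2}=0$ for all $k$, and collinear vectors with these properties
vanish. The support of any limiting distribution of $G$ is invariant under $\Theta$. If it
contains one nonzero collinear state, it contains four which are not related by spin
rotations.

\medskip
{\it Multicritical Point}

We describe the transition by its finite size scaling limit. Suppose that, for some
temperatures $T_L$ and factors $b_L$, the vectors $b_L\vec M_k$ converge jointly in
distribution to a limit which is not identically zero. The usual choice is $T_L=T_c$ and
$b_L=L^{\beta/\nu}$. We keep the same symbols for the limiting variables, which inherit the
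symmetry (\ref{shift}).

At a multicritical point with one ferromagnetic and one antiferromagnetic field, the limiting
magnetizations of the $A$ ions and of the $B$ ions are fixed multiples of the same random
vector. This is true in particular at a decoupled tetracritical point. These two
magnetizations are $[\vec M_0+\vec M_1\pm(\vec M_2-\vec M_3)]/2$. We assume only the weaker
property that in the limit
\begin{equation}
\sum_{k=0}^3c_k\vec M_k=0\quad\mbox{with probability one},
\label{two}
\end{equation}
for some real constants $c_k$ which are not all zero. {\it Then}
\begin{equation}
\vec m=2\cos\theta\;\vec\phi_1,\qquad\vec m_s=2\sin\theta\;\vec\phi_2,
\label{doublet}
\end{equation}
{\it with $\theta=\pi/8$ or $3\pi/8$, where the distribution of the pair is invariant under}
\begin{equation}
(\vec\phi_1,\vec\phi_2)\to
\Big(\frac{\vec\phi_1-\vec\phi_2}{\sqrt2},\ \frac{\vec\phi_1+\vec\phi_2}{\sqrt2}\Big).
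\label{rot}
\end{equation}

To prove this, associate the polynomial $\sum_kc_ks^k$ with each relation of the form
(\ref{two}). The shift of a relation is again a relation, and shifting is multiplication by
$s$ modulo $s^4+1$. The relations therefore form an ideal of $\mathbb R[s]/(s^4+1)$. By
assumption this ideal is neither zero nor the whole ring. It must then be generated by one of
the two irreducible factors $s^2\mp\sqrt2\,s+1$ of $s^4+1$. Hence
$\vec M_{k+1}+\vec M_{k-1}=2\cos2\theta\,\vec M_k$ for all $k$, with $\theta=\pi/8$ or
$3\pi/8$. The general solution is
\begin{equation}
\vec M_k=\vec\phi_1\cos[(1-2k)\theta]+\vec\phi_2\sin[(1-2k)\theta],
\end{equation}
which gives Eq.~(\ref{doublet}). The shift rotates the pair $(\vec\phi_1,\vec\phi_2)$ through
$2\theta$, so either $\Theta$ or $\Theta^3$ acts as in Eq.~(\ref{rot}).

It follows that {\it if $\vec m$ and $\vec m_s$ are independent in the scaling limit, they
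are Gaussian.} The theorem of Kac and Bernstein\cite{kac39} states that two independent real
random variables whose sum and difference are also independent are Gaussian. By
Eq.~(\ref{rot}) it applies to $\hat e\cdot\vec\phi_1$ and $\hat e\cdot\vec\phi_2$ for every
direction $\hat e$, which proves the claim.

The failure of decoupling can be quantified. When the fourth moments are finite, define
\begin{gather}
U=\frac{\E\,m^4}{(\E\,m^2)^2},\qquad V=\frac{\E[m^2m_s^2]}{\E\,m^2\ \E\,m_s^2},\nonumber\\
W=\frac{\E(\vec m\cdot\vec m_s)^2}{\E\,m^2\ \E\,m_s^2}.
\end{gather}
By iterating Eq.~(\ref{rot}), we see that $\vec\phi_1$, $\vec\phi_2$ and
$(\vec\phi_1\pm\vec\phi_2)/\sqrt2$ all have the same distribution. Averaging the fourth
moments of the last two gives
$\E\phi_1^4=\frac14\E(\phi_1^2+\phi_2^2)^2+\E(\vec\phi_1\cdot\vec\phi_2)^2$. After division
by $(\E\phi_1^2)^2$ this reads $U=(U+V)/2+W$, or
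\begin{equation}
U=V+2W .
\label{sumrule}
\end{equation}

\begin{table}[t]
\caption{The sum rule $U=V+2W$ for several limiting distributions. The collinear entry refers
to equal weights on the shifts of a state with $\vec\phi_1\parallel\vec\phi_2$. The
Heisenberg value of $U$ is from Ref.~\onlinecite{campostrini02}; all other entries are exact.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $U$ & $V$ & $W$ & $V+2W$\\
\hline
Gaussian & $5/3$ & $1$ & $1/3$ & $5/3$\\
Chiral mixed phase & $1$ & $1$ & $0$ & $1$\\
Four collinear phases & $3/2$ & $1/2$ & $1/2$ & $3/2$\\
Decoupled Heisenberg & $1.1394(3)$ & $1$ & $1/3$ & $5/3$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~I compares the two sides. Independent isotropic vectors have $V=1$ and $W=1/3$, and
would require $U=5/3$. The critical $3d$ Heisenberg model on a periodic cube is far from
Gaussian, with\cite{campostrini02} $U=1.1394(3)$. The model (\ref{H}) therefore cannot have a
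decoupled Heisenberg tetracritical point at $p=1/2$. The only numerical input to this
conclusion is that the critical point of the {\it pure} ferromagnet is not Gaussian. It does
not depend on extrapolating data for the disordered system.

Other fixed points at which $\vec m$ and $\vec m_s$ can be rotated separately are restricted
in a similar way: {\it a scaling limit with this symmetry is $O(6)$ invariant in
$(\vec\phi_1,\vec\phi_2)$.} Let the Pauli matrices act on the index of $\vec\phi_{1,2}$. For
each antisymmetric $3\times3$ matrix $\Omega$, the Lie algebra of the invariance group of the
distribution contains $\Omega\otimes1$ and $\Omega\otimes\sigma_z$. By Eq.~(\ref{rot}) it also
contains $\Omega\otimes\sigma_x$, and hence
\begin{equation}
[\Omega\otimes\sigma_z,\Omega'\otimes\sigma_x]
=(\Omega\Omega'+\Omega'\Omega)\otimes\sigma_z\sigma_x .
\end{equation}
For the generators of rotations about the coordinate axes $\hat e_a$ and $\hat e_b$, the
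anticommutator is $\hat e_a\hat e_b^T+\hat e_b\hat e_a^T-2\delta_{ab}$. These matrices span
the six dimensional space of symmetric matrices. We obtain all $9+6=15$ generators of
$SO(6)$, so the distribution is spherically symmetric. Field theory finds the $O(6)$ fixed
point to be unstable\cite{calabrese03}.

Finally, Eq.~(\ref{rot}) determines the form of the Landau potential. A polynomial in
$\vec\phi_1,\vec\phi_2$ which is invariant under $O(3)$ is a polynomial in
\begin{equation}
\rho=\phi_1^2+\phi_2^2,\qquad\zeta=\phi_1^2-\phi_2^2+2i\,\vec\phi_1\cdot\vec\phi_2
\end{equation}
and $\zeta^*$. Equation~(\ref{rot}) fixes $\rho$ and sends $\zeta$ to $i\zeta$. In an
invariant monomial, the powers of $\zeta$ and $\zeta^*$ must then agree modulo four. Below
eighth order in the fields they must be equal, and the monomial is invariant under rotations
of the pair through {\it any} angle. The same counting holds with replicas $a,b$, each of
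which has its own $O(3)$ symmetry. Through fourth order the replicated potential is
\begin{align}
{\cal V}={}&\sum_a\left(r\rho_a+w_1\rho_a^2+w_2|\zeta_a|^2\right)\nonumber\\
&-\sum_{a,b}\left(w_3\,\rho_a\rho_b+w_4\,\zeta_a\zeta_b^*\right).
\label{lgw}
\end{align}
Since $|\zeta|^2=\rho^2-4|\vec\phi_1\times\vec\phi_2|^2$, the first line is Kawamura's
$O(3)\times O(2)$ potential for noncollinear magnets\cite{kawamura88}. The second line
describes a random transition temperature and a random anisotropy between the two fields. The
decoupled interaction $\phi_1^4+\phi_2^4=[\rho^2+({\rm Re}\,\zeta)^2]/2$ is allowed by the
known symmetry $\Theta^2$ but forbidden by $\Theta$.

On symmetry grounds, the natural reference for the transition at $p=1/2$ is thus the
disordered chiral model (\ref{lgw}) rather than a spin glass. We have not determined whether
this model has a stable fixed point in three dimensions. The value of $\nu$ remains open, as
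do the possibility of a first order transition and the shape of the phase boundaries away
from $p=1/2$.

To summarize, the site-random Heisenberg model at equal concentrations is invariant under an
exchange of the two species on a single sublattice. This gives sharp lower bounds on the
chirality at every size and temperature. Uniform or staggered order, if it is self-averaging,
must be the chiral mixed phase, with orthogonal order parameters in the ratio $\sqrt2-1$. At
the transition the two order parameters obey an exact sum rule which two decoupled Heisenberg
fields violate.

\end{document}
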